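# The unoriented lifts of Dijkgraaf–Witten theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Young showed that the Dijkgraaf–Witten theory of a finite group $G$ and a class $\lambda\in H^n(BG;U(1))$ extends to unoriented manifolds if $\lambda$ extends to a twisted class on a $\mathbb Z_2$-graded group. For every $n\ge4$ we give a necessary and sufficient condition for an unoriented lift to exist, classify all lifts, and realize each by a once-extended theory. Young's theories are all the lifts when $n=4,5$, but not when $n=6$. The main step is a rigidity theorem that reconstructs a graded gauge group and an action from a non-extended field theory, with no assumption of unitarity or semisimplicity. The bound $n\ge4$ is sharp.

## 1. Introduction

Manifolds are smooth and compact. A *TFT* is a symmetric monoidal functor from the oriented or unoriented $n$-dimensional bordism category to complex vector spaces. A *once-extended theory* is a symmetric monoidal pseudofunctor from the corresponding bordism bicategory to $2\mathrm{Vect}_{\mathbb C}$; it has an underlying TFT. A *lift* of an oriented theory is an unoriented theory whose oriented restriction is equivalent to it.

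Fix a finite group $G$ of order $m$ and a class $\lambda\in H^n(BG;U(1))$. Let $\mathcal Z_G^\lambda$ be the once-extended oriented Dijkgraaf–Witten theory [DW, FQ, MW], and $Z_G^\lambda$ its underlying TFT. A *Real structure* on $G$ is an extension
$$1\to G\xrightarrow{i}\hat G\xrightarrow{\pi}\{\pm1\}\to1 .$$

### Previous results

Young [Y, Theorem 4.1] proved that if $\lambda$ is the restriction of a twisted class $\hat\lambda\in H^n(B\hat G;U(1)_\pi)$, then $\mathcal Z_G^\lambda$ has a once-extended lift $\mathcal Z_{\hat G}^{\hat\lambda}$. Gagnon-Ririe and Young [GY] gave an open/closed version for $n=2$.

Reutter and Schommer-Pries [RS] constructed non-extended finite path integral theories for general tangential structures and bordism characters. Their construction covers the non-extended form of Theorem A(2) below. They also showed that, in high enough dimension, the partition function of such a theory determines its defining data. McNamara and Wang [McW] showed that a *unitary* theory is determined by its partition function.

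The expectation that symmetry enrichments of gauge theories are again gauge theories is familiar in physics; see, for example, [MR], and [LKW, JF] for classifications in dimension four based on higher categories of defects. To my knowledge, no converse to Young's theorem and no classification of arbitrary lifts has been proved in any dimension $n\geq 4$. The difficulty is that a lift is not given as a path integral, and is not assumed to be unitary or extended.

### New results

A *$\hat G$-structure* on a manifold $W$ is a principal $\hat G$-bundle $P$ together with an isomorphism of $P/G$ with the orientation cover. Suppose $W$ is connected, with a base point and a local orientation there, and let $w:\pi_1W\to\{\pm1\}$ be the orientation character. Call $\rho:\pi_1W\to\hat G$ *graded* if $\pi\rho=w$. The groupoid of $\hat G$-structures is the action groupoid of $G$, acting by conjugation on graded homomorphisms [Y, Proposition 3.3].

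Write $\Omega_*$ for oriented bordism and $\hat\Omega_n=\hat\Omega_n(\hat G)$ for the bordism group of closed $n$-manifolds with $\hat G$-structure. There is a natural map $j:\Omega_n(BG)\to\hat\Omega_n$. Evaluation on fundamental classes turns $\lambda$ into a character $\lambda^\flat$ of $\Omega_n(BG)$, and a twisted class $\hat\lambda$ into a character $\hat\lambda^\flat$ of $\hat\Omega_n$. The *transfer*
$$t:\Omega_k(B\hat G)\to\Omega_k(BG)$$
sends a $\hat G$-bundle $P\to N$ to the $G$-bundle $P\to P/G$, with the orientation pulled back from $N$.

**Definition.** A *lifting datum* for $(G,\lambda)$ is a Real structure $\hat G$ together with a character $\omega:\hat\Omega_n\to U(1)$ such that $\omega\circ j=\lambda^\flat$. Two pairs $(\hat G,\omega)$ and $(\hat G',\omega')$ are *isomorphic* if $\omega=\omega'\circ\alpha_*$ for a grading-preserving isomorphism $\alpha:\hat G\to\hat G'$. We do not require $\alpha$ to be the identity on $G$.

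**Theorem A (existence).** *Let $n\ge2$.*

1. *A Real structure $\hat G$ occurs in a lifting datum if and only if*
$$\lambda^\flat\circ t=1\quad\text{on }\Omega_n(B\hat G).\tag{$*$}$$
*The possible $\omega$ then form a torsor under the character group of the finite $2$-group $C=\ker\big(t:\Omega_{n-1}(B\hat G)\to\Omega_{n-1}(BG)\big)$.*
2. *Every lifting datum gives a once-extended lift $\mathcal Z_{\hat G}^\omega$ of $\mathcal Z_G^\lambda$, whose value on a closed connected $n$-manifold is*
$$Z(M)=\frac1m\sum_{\rho:\pi_1M\to\hat G\ \mathrm{graded}}\omega[M,\rho].\tag{1}$$

Young's theorem is the case $\omega=\hat\lambda^\flat$. Condition $(*)$ is strictly weaker than his hypothesis (Example 3).

Call a closed connected $n$-manifold $M$ a *test manifold* if $M=\partial V$ with $V$ connected and orientable and $\pi_1M\to\pi_1V$ an isomorphism.

**Theorem B (rigidity).** *Let $n\ge4$, and let $Z$ be an unoriented TFT such that*
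$$Z(M)=|\mathrm{Hom}(\pi_1M,G)|/m\quad\text{for every test manifold }M.\tag{T}$$
*Then there are a Real structure $\hat G$ on $G$ and a character $\omega$ of $\hat\Omega_n$ such that (1) holds for every closed connected $M$. The pair $(\hat G,\omega)$ is unique up to isomorphism, and it determines $Z$ up to monoidal natural isomorphism.*

**Theorem C (classification).** *For $n\ge4$ the following are equivalent.*

- (a) *Some unoriented TFT agrees with $Z_G^\lambda$ on closed oriented $n$-manifolds.*
- (b) *$\mathcal Z_G^\lambda$ has a once-extended lift.*
- (c) *Some Real structure on $G$ satisfies $(*)$.*

*Every TFT as in (a) is a lift of $Z_G^\lambda$. Taking the TFT underlying $\mathcal Z_{\hat G}^\omega$ gives a bijection from isomorphism classes of lifting data to isomorphism classes of lifts of $Z_G^\lambda$. In particular there are finitely many lifts.*

**Corollary D.** *Let $n\ge4$.*

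1. *$\mathcal Z_G^\lambda$ has a lift if and only if it is equivalent to the oriented restriction of one of Young's theories. If $n\le6$, or if $G$ is a $2$-group, this happens if and only if $\lambda$ itself satisfies Young's hypothesis.*
2. *For $n=4,5$, every lift of $Z_G^\lambda$ underlies some $\mathcal Z_{\hat G}^{\hat\lambda}$ with $\hat\lambda|_G=\lambda$.*
3. *For $n=6$, if $Z_G^\lambda$ has a lift, then it has one that underlies none of Young's theories.*

Theorem C fails for $n=3$ (Example 4), and we do not classify lifts in that dimension. The bijection in Theorem C concerns TFTs; we do not claim that their once-extended refinements are unique.

## 2. Bordism preliminaries

Let $B=B\hat G$, and let $L\to B$ be the real line bundle defined by $\pi$. Its sphere bundle is $BG$. By Pontryagin–Thom, $\hat\Omega_n=\pi_n(MSO\wedge B^{1-L})$. The cofibre sequence of spectra
$$BG_+\to B^{1-L}\to\Sigma B_+$$
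gives the Gysin sequence
$$\Omega_n(B)\xrightarrow{t}\Omega_n(BG)\xrightarrow{j}\hat\Omega_n\xrightarrow{\partial}\Omega_{n-1}(B)\xrightarrow{t}\Omega_{n-1}(BG).\tag{2}$$
It maps to the analogous sequence in integral homology, whose middle term is $\hat H_n=H_n(B;\mathbb Z_\pi)$.

The groups $H_p(B;\mathbb Z_\pi)$ are finite for all $p\ge0$. By the Atiyah–Hirzebruch spectral sequence, **$\hat\Omega_n$ is finite**.

The composite $i_*t$ is induced by a stable self-map of $B_+$ which is multiplication by $2$ on homology. It is therefore an isomorphism after inverting $2$. Hence $C\cong\operatorname{coker}j$ is a finite $2$-group. Since $U(1)$ is divisible, exactness of (2) now proves Theorem A(1).

We use two classical facts.

**(F1)** Localized at $2$, $MSO$ is a wedge of Eilenberg–Mac Lane spectra ([W]; see [Ru, Chapter IV]). Consequently, after localizing at $2$, the map $\Omega_k(X)\to H_k(X)$ is onto and the Hurewicz map $\Omega_k(X)\to H_k(MSO\wedge X_+)$ is injective.

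**(F2)** The map $\Omega_k(X)\to H_k(X)$ is onto for $k\le6$ [T]. It is bijective for $k\le3$. For $k=4$ and $X$ connected, its kernel is $\Omega_4(\mathrm{pt})\cong\mathbb Z$.

Finally we fix notation for gluing. A $\hat G$-manifold is a manifold with a $\hat G$-structure. Structures are restricted to the boundary using the outward normal. The conjugate $\bar a$ of a $\hat G$-manifold $a$ is obtained by composing the identification of $P/G$ with the deck transformation of the orientation cover.

Let $a,b$ be $n$-dimensional $\hat G$-manifolds with the same underlying boundary $Y$. An isomorphism $\theta:\partial a\to\partial b$ of structures on $Y$ gives a class $[a\cup_\theta\bar b]\in\hat\Omega_n$. It vanishes exactly when $a$ and $b$ are bordant relative to the boundary, identified by $\theta$. As usual,
$$[a\cup_\theta\bar b]+[b\cup_{\theta'}\bar c]=[a\cup_{\theta'\theta}\bar c].\tag{3}$$

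## 3. Proof of Theorem A(2)

We use the following results of Young, which extend those of Müller–Woike and Schweigert–Woike. Numbering refers to the October 2018 arXiv version.

**(Y1)** [Y, Theorem 2.5] Let $T\to\hat T$ be a double cover. A twisted $n$-cocycle $\hat\kappa$ on $\hat T$ defines an invertible, once-extended, orientation twisted homotopy field theory $\mathcal P_{\hat T}^{\hat\kappa}$. It lifts the oriented theory $\mathcal P_T^\kappa$ of [MW], where $\kappa=\hat\kappa|_T$. These theories are defined by evaluating the cocycle on fundamental chains, and up to equivalence they depend only on its class.

**(Y2)** [Y, Theorem 3.12, Proposition 3.13, proof of Theorem 4.2] An orientation twisted theory $\mathcal P$ with target $B\hat G$ has an orbifold, which is a once-extended unoriented theory. Orbifolding is functorial and commutes with oriented restriction. On a closed $n$-manifold the orbifold is the integral of $\mathcal P$ over the groupoid of $\hat G$-structures. The oriented orbifold of $\mathcal P_{BG}^\lambda$ is $\mathcal Z_G^\lambda$.

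Throughout, we identify cohomology with coefficients in $U(1)$, twisted or not, with the character group of the corresponding integral homology.

**Lemma 1.** *If $(*)$ holds, there is $\hat\lambda\in H^n(B;U(1)_\pi)$ whose restriction $\lambda'$ to $G$ satisfies $\lambda'^\flat=\lambda^\flat$.*

*Proof.* Let $A\subset H_n(BG)$ be the image of bordism. It suffices to show that $\lambda$ is trivial on
$$A\cap\ker j=A\cap t(H_n(B)),$$
since then $\lambda|_A$ descends to $j(A)$ and extends to $\hat H_n$.

These groups are finite, so we may take $x=ty\in A$ of $2$-power order or of odd order. In the first case we may take $y$ of $2$-power order. It comes from bordism by (F1), so $\lambda(x)=1$ by $(*)$. In the second case, $2x=t(i_*x)$ and $i_*x$ comes from bordism. So $\lambda(x)^2=1$, whence $\lambda(x)=1$. ∎

**Lemma 2.** *If $\lambda'^\flat=\lambda^\flat$, then $\mathcal P_{BG}^{\lambda'}\simeq\mathcal P_{BG}^\lambda$ as once-extended theories.*

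*Proof.* By (F1), the class $\lambda'/\lambda$ has odd order. So it equals $\kappa^2$ for one of its own powers $\kappa$, and $\kappa^\flat=1$. The construction of $\mathcal P$ takes products of cocycles to tensor products. It therefore suffices to trivialize $\mathcal P^\kappa\otimes\mathcal P^\kappa$.

The values of $\mathcal P^\kappa$ on two parallel $2$-morphisms differ by $\kappa^\flat$ of the closed manifold obtained by gluing them along their common boundary. Hence they are equal, and $\mathcal P^\kappa$ factors through the quotient $\mathcal B$ of the bordism bicategory in which all parallel $2$-morphisms are identified.

In $\mathcal B$, every $2$-morphism, $1$-morphism and object is invertible: the inverse is the reflected manifold, because doubles bound. So $\mathcal B$ is a Picard $2$-groupoid with $\pi_2=0$.

By [GJO], Picard $2$-groupoids correspond to stable $2$-types, and equivalence classes of symmetric monoidal pseudofunctors correspond to homotopy classes of maps. The Picard $2$-groupoid of $2\mathrm{Vect}_{\mathbb C}$ corresponds to $\Sigma^2H\mathbb C^\times$. Thus $\mathcal P^\kappa$ is given by an element of $H^2(E;\mathbb C^\times)$, where the spectrum $E$ has only two homotopy groups, $\pi_0$ and $\pi_1$. Now
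$$H^2(\Sigma H\pi_1;\mathbb C^\times)=\mathrm{Ext}(\pi_1,\mathbb C^\times)=0,\qquad H^2(H\pi_0;\mathbb C^\times)=\mathrm{Hom}(\pi_0/2,\mathbb C^\times).$$
So $H^2(E;\mathbb C^\times)$ is killed by $2$, and the tensor square is trivial. ∎

Put $\hat T=B\times BSO$, with double cover $T=BG\times BSO$. Under the Thom isomorphism, the Hurewicz map of $MSO\wedge B^{1-L}$ becomes
$$h:\hat\Omega_n\to H_n(\hat T;\mathbb Z_\pi),\qquad[M,f]\mapsto(f,g_M)_*[M].$$
Here $g_M$ classifies the oriented stable bundle $\det TM-TM$.

**Lemma 3.** *For every lifting datum there is $\hat\omega\in H^n(\hat T;U(1)_\pi)$ such that $\hat\omega\circ h=\omega$ and $\hat\omega|_T$ is pulled back from a class $\lambda'$ on $BG$ with $\lambda'^\flat=\lambda^\flat$.*

*Proof.* Take $\hat\lambda$ from Lemma 1. The character $\omega/\hat\lambda^\flat$ is trivial on the image of $j$. By (2) it equals $\chi\circ\partial$ for a character $\chi$ of $C$.

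Since $C$ is a $2$-group, (F1) shows that the Hurewicz map embeds it in $H_{n-1}(\hat T)$. Extend $\chi$ to a character $\tilde\chi$ of that group. The Hurewicz maps commute with $\partial$, and $\partial:H_n(\hat T;\mathbb Z_\pi)\to H_{n-1}(\hat T)$ kills the image of $H_n(T)$. So we may take $\hat\omega=\mathrm{pr}^*\hat\lambda\cdot(\tilde\chi\circ\partial)$. ∎

We now construct the theory. Since homotopy field theories are homotopy invariant, we may take the maps decorating $2$-morphisms up to homotopy relative to the boundary.

Let $\mathcal D$ be the version of Young's bordism bicategory with target $B$ in which each manifold $X$ of dimension $n-k$ also carries a Gauss map. This is a bundle map from $TX\oplus\mathbb R^k$ to the universal bundle over $BO(n)$, compatible through the collars with the Gauss maps on the boundary. The space of Gauss maps with given boundary values is contractible. So forgetting them is surjective on objects, surjective on $1$-morphisms between given objects, and bijective on $2$-morphisms between given $1$-morphisms. It is therefore an equivalence of symmetric monoidal bicategories.

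Fix a map $BO(n)\to BSO$ classifying $\det\gamma_n-\gamma_n$, where $\gamma_n$ is the universal bundle. Composing Gauss maps with it sends $\mathcal D$ to the bordism bicategory with target $\hat T$. Pulling back $\mathcal P_{\hat T}^{\hat\omega}$ gives an orientation twisted theory $\mathcal P^\omega$ with target $B$.

By Lemma 3 and (Y1), the value of $\mathcal P^\omega$ on closed $n$-manifolds is $\omega$, and its oriented restriction is equivalent to $\mathcal P_{BG}^{\lambda'}$. By Lemma 2 the latter is equivalent to $\mathcal P_{BG}^\lambda$. Define $\mathcal Z_{\hat G}^\omega$ to be the orbifold of $\mathcal P^\omega$. By (Y2) it lifts $\mathcal Z_G^\lambda$ and satisfies (1). ∎

## 4. Proof of Theorem B

In this section $n\ge4$, and $Z$ is an unoriented TFT satisfying (T).

In a gauge theory, surgery on a circle forces the holonomy around that circle to be trivial. We use such surgeries to split the values of $Z$ according to the "kernel of the holonomy", before any gauge field is known to exist. The pigeonhole relation in Lemma 6 is modelled on the characterizations of spin model partition functions of graphs in [FLS, S]. Surgery relations in TFTs are used in a related way in [RS].

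An $n$-manifold $W$ defines a vector $Z(W)\in Z(\partial W)$. It depends linearly on $Z(U)$ for any codimension-zero submanifold $U$ of the interior. The trace of $Z$ of a bordism from $Y$ to $Y$ is the value of $Z$ on its closure. In particular $\dim Z(Y)=Z(Y\times S^1)$.

The product $S^k\times X$ is a test manifold if $k\ge2$ and $X$ is closed, connected and orientable. Connected sums of copies of $S^1\times S^{n-1}$ are test manifolds. Surgery on framed circles takes test manifolds to test manifolds: attach the corresponding $2$-handles to $V$.

### 4.1 Surgery relations

A *$k$-surgery* replaces an embedded $S^k\times D^{n-k}$ in the interior by $D^{k+1}\times S^{n-k-1}$.

**Lemma 4.** *A $0$-surgery multiplies $Z(W)$ by $m$. In particular $Z(W\#M)=m\,Z(M)\,Z(W)$ for closed $M$. A $k$-surgery with $2\le k\le n-3$ does not change $Z(W)$.*

*Proof.* By (T), $\dim Z(S^{n-1})=1$, and $\dim Z(S^k\times S^{n-k-1})=1$ for $2\le k\le n-3$. So in each case the vectors $Z(S^k\times D^{n-k})$ and $Z(D^{k+1}\times S^{n-k-1})$ lie in a one-dimensional space. Pairing them with $Z(S^k\times D^{n-k})$ gives $Z(S^k\times S^{n-k})$ and $Z(S^n)$. These numbers are $m^{-2}$ and $m^{-1}$ if $k=0$. Otherwise both are $m^{-1}$. ∎

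Let $W$ be connected, and put $\Gamma=\pi_1W$ and $\Gamma^+=\ker w$. Represent a finite set $R\subset\Gamma^+$ by disjoint embedded circles. Their normal bundles are trivial. Choose framings and let $W_R$ be the result of surgery. Since $n\ge4$, we have $\pi_1W_R=\Gamma/\langle\!\langle R\rangle\!\rangle$.

**Lemma 5.** *The vector $Z(W_R)$ depends only on the normal closure $\langle\!\langle R\rangle\!\rangle$.*

*Proof.* As $n\ge4$, a null-homotopic circle can be isotoped into a ball. Surgery on it, with any framing, is then connected sum with a simply connected test manifold $E$. Since $Z(E)=1/m$, this does not change $Z$.

Given two systems of framed circles with the same normal closure, make them disjoint. After surgery on either system, the circles of the other are null-homotopic. So both give the same vector as surgery on their union. ∎

### 4.2 Decomposition by kernels

Let $\mathcal K(W)$ be the set of normal subgroups $K$ of $\Gamma$ with $K\subset\Gamma^+$ and $[\Gamma^+:K]\le m$. It is finite, and its members are finitely generated.

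**Lemma 6.** *There is a unique function $\mu_W:\mathcal K(W)\to Z(\partial W)$ such that*
$$Z(W_R)=\sum_{K\in\mathcal K(W),\ K\supset R}\mu_W(K)\quad\text{for all finite }R\subset\Gamma^+.\tag{4}$$

*Proof.* For uniqueness, let $R$ run through generating sets of the members of $\mathcal K(W)$ and apply Möbius inversion.

For existence, let $X$ be the set of all normal subgroups of $\Gamma$ contained in $\Gamma^+$. It is closed in $\{0,1\}^{\Gamma^+}$, hence compact. Let $\delta_R:X\to\{0,1\}$ be the indicator function of the condition $R\subset K$. These functions are locally constant and satisfy $\delta_R\delta_{R'}=\delta_{R\cup R'}$, so they span an algebra $\mathcal A$.

Functions $\delta_R$ with distinct normal closures are linearly independent: evaluate a supposed relation at a minimal normal closure occurring in it. By Lemma 5 there is therefore a linear map $\ell:\mathcal A\to Z(\partial W)$ with $\ell(\delta_R)=Z(W_R)$.

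For $\gamma=(\gamma_0,\dots,\gamma_m)\in(\Gamma^+)^{m+1}$, put
$$e_\gamma=\prod_{r<s}\big(1-\delta_{\{\gamma_r^{-1}\gamma_s\}}\big).$$
Thus $e_\gamma(K)=1$ exactly when the $\gamma_r$ are distinct modulo $K$.

*Claim: $\ell(e_\gamma b)=0$ for all $b\in\mathcal A$.*

By linearity we may take $b=\delta_R$. Replacing $W$ by $W_R$, we may take $b=1$. Represent the $\gamma_r$ by an embedded wedge of circles. These circles preserve orientation, so a regular neighbourhood $H$ is a boundary connected sum of $m+1$ copies of $S^1\times D^{n-1}$. Put $Y=\partial H$. As $n\ge4$, the group $\pi_1Y\cong\pi_1H$ is free on generators $x_r$ mapping to $\gamma_r$.

Let $p_{rs}\in\operatorname{End}Z(Y)$ be the value of $Z$ on the cylinder $Y\times I$ after surgery along $x_r^{-1}x_s$. By Lemma 5 the $p_{rs}$ are commuting idempotents. So $p=\prod_{r<s}(1-p_{rs})$ is an idempotent.

Now $Y\times S^1=\partial(H\times S^1)$ is a test manifold. By (T) and inclusion–exclusion,
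$$\operatorname{tr}p=\frac1m\,\#\{\rho:\pi_1(Y\times S^1)\to G\ :\ \rho(x_0),\dots,\rho(x_m)\text{ are distinct}\}=0,$$
because $|G|=m$. An idempotent of trace zero vanishes. Inserting the cylinders along $Y$ gives
$$\ell(e_\gamma)=Z(W\setminus\operatorname{int}H)\,p\,Z(H)=0,$$
which proves the claim.

Suppose that $b\in\mathcal A$ vanishes on $\mathcal K(W)$. Its support is compact and is covered by the open sets $\{e_\gamma=1\}$. So $b\prod_\gamma(1-e_\gamma)=0$ for some finite product. Hence $b$ lies in the ideal generated by the $e_\gamma$, and $\ell(b)=0$. Thus $\ell$ factors through restriction to the finite set $\mathcal K(W)$, which gives (4). ∎

**Lemma 7.** *The functions $\mu_W$ have the following properties.*

- (i) *If $R\subset K$, then $\mu_{W_R}(K/\langle\!\langle R\rangle\!\rangle)=\mu_W(K)$.*
- (ii) *A $k$-surgery with $2\le k\le n-3$ changes neither $\pi_1W$ nor $\mu_W$.*
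- (iii) *Let $M$ be closed and connected, $K\in\mathcal K(W)$ and $K'\in\mathcal K(M)$. Then*
$$m\,\mu_M(K')\,\mu_W(K)=\sum_J\mu_{W\#M}(J),$$
*where $J$ runs over the members of $\mathcal K(W\#M)$ with $J\cap\pi_1W=K$ and $J\cap\pi_1M=K'$.*

*Proof.* Part (i) follows from $(W_R)_{R'}=W_{R\cup R'}$ and uniqueness in Lemma 6.

In (ii), the surgery sphere and the dual sphere both have codimension at least $3$. So both fundamental groups equal that of the common complement, and all circles can be chosen in this complement. Apply Lemma 4 and uniqueness.

For (iii), we have $\pi_1(W\#M)=\pi_1W*\pi_1M$. Intersecting any $J\in\mathcal K(W\#M)$ with the two factors gives members of $\mathcal K(W)$ and $\mathcal K(M)$. Sum both sides of the asserted identity over $K\supset R$ and $K'\supset R'$. The results are $mZ(M_{R'})Z(W_R)$ and $Z(W_R\#M_{R'})$, which agree by Lemma 4. Apply Möbius inversion on $\mathcal K(W)\times\mathcal K(M)$. ∎

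### 4.3 The Real structure

Let $M_0$ be the connected sum of $m$ copies of $S^1\times S^{n-1}$, and let $K_0$ be the kernel of a surjection $\pi_1M_0\to G$. By (T) and uniqueness in Lemma 6,
$$\mu_{M_0}(K_0)=\tfrac1m\,\#\{\rho:\pi_1M_0\to G:\ker\rho=K_0\}\ne0 .$$

Let $M_1$ be the non-orientable $S^{n-1}$-bundle over $S^1$ obtained from $S^n$ by a $0$-surgery. Then $Z(M_1)=1$ by Lemma 4, so $\mu_{M_1}(K_1)\ne0$ for some $K_1$. By Lemma 7(iii) there is $J_0\in\mathcal K(M_0\#M_1)$ with
$$J_0\cap\pi_1M_0=K_0,\qquad\mu_{M_0\#M_1}(J_0)\ne0.\tag{5}$$

Define
$$\hat G=\pi_1(M_0\#M_1)/J_0,$$
graded by $w$. The grading is onto. Its kernel has order at most $m$ and contains $\pi_1M_0/K_0\cong G$. So $\hat G$ is a Real structure on $G$.

### 4.4 Bordism invariance

Call an $n$-dimensional $\hat G$-manifold $a=(W,\rho)$ *full* if $W$ is connected and the holonomy $\rho$ is onto. Then $\ker\rho\in\mathcal K(W)$, and we put
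$$\Phi(a)=\mu_W(\ker\rho)\in Z(\partial W).$$

**Lemma 8.** *If $a$ and $b$ are full and $[a\cup_\theta\bar b]=0$, then $\Phi(a)=\Phi(b)$.*

*Proof.* Choose a $\hat G$-bordism $V$ from $a$ to $b$ which is a product over the boundary. After taking interior connected sums, we may assume $V$ is connected. It then has a handle decomposition with handles of indices $1,\dots,n$, in increasing order. We claim that attaching a handle of index at most $n-2$ to a full level $(U,\rho)$ gives a full level with the same value of $\Phi$.

For index between $3$ and $n-2$, this is Lemma 7(ii).

For index $2$, the attaching circle is null-homotopic in $V$. So it lies in $\ker\rho$, and Lemma 7(i) applies.

For index $1$, the new level $(U',\rho')$ has $\pi_1U'=\pi_1U*\langle x\rangle$, and $\rho'$ extends $\rho$. Since $\rho$ is onto, there is $\gamma\in\pi_1U$ with $\rho'(x\gamma)=1$. The element $x\gamma$ preserves orientation, and is represented by a circle meeting the belt sphere transversely in one point. A $2$-handle along this circle cancels the $1$-handle. Surgery on it therefore returns $U$, and carries $\ker\rho'/\langle\!\langle x\gamma\rangle\!\rangle$ to $\ker\rho$. By Lemma 7(i), $\Phi(U',\rho')=\Phi(U,\rho)$. This proves the claim.

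Seen from $b$, the handles of index $n$ and $n-1$ have index $1$ and $2$, so the same argument applies to them. Thus $\Phi(a)$ and $\Phi(b)$ both equal the value of $\Phi$ on the level just above the handles of index $n-2$. ∎

Every nonempty $\hat G$-manifold can be made full by $0$-surgeries: first join the components, and then add handles with prescribed holonomies. The empty manifold is first replaced by $S^n$. These operations preserve the bordism class relative to the boundary. By Lemma 8 and (3), $\Phi$ extends uniquely to all $n$-dimensional $\hat G$-manifolds as an invariant of bordism relative to the boundary.

In particular, $\Phi(x)\in\mathbb C$ and $\Phi(a\sqcup x)$ are defined for $x\in\hat\Omega_n$. By (5), $\Phi$ is not identically zero on $\hat\Omega_n$.

### 4.5 The action

**Lemma 9.** *For connected $W$ and $x\in\hat\Omega_n$,*
$$m\,\Phi(x)\,Z(W)=\sum_{\rho:\pi_1W\to\hat G\ \mathrm{graded}}\Phi\big((W,\rho)\sqcup x\big).$$

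*Proof.* Represent $x$ by a full $(M,\sigma)$, and form $W\#M$ compatibly with the local orientations. Take $K'=\ker\sigma$ in Lemma 7(iii) and sum over $K$. The left side becomes $m\Phi(x)Z(W)$. The right side becomes the sum of $\mu_{W\#M}(J)$ over all $J\in\mathcal K(W\#M)$ with $J\cap\pi_1M=\ker\sigma$.

For such a $J$, the group $\pi_1(W\#M)/J$ has order at most $2m$ and contains $\pi_1M/\ker\sigma=\hat G$. So it equals $\hat G$, and $J=\ker(\rho*\sigma)$ for a unique graded $\rho$. Conversely, every graded $\rho$ gives such a $J$. Finally, $(W\#M,\rho*\sigma)$ is full and is bordant to $(W,\rho)\sqcup(M,\sigma)$. ∎

Since $\hat\Omega_n$ is a finite abelian group and $\Phi\not\equiv0$, there is a character $\omega:\hat\Omega_n\to U(1)$ with
$$c:=\sum_{x\in\hat\Omega_n}\omega(x)^{-1}\Phi(x)\ne0 .$$
Define
$$\Psi(a)=c^{-1}\sum_{x\in\hat\Omega_n}\omega(x)^{-1}\Phi(a\sqcup x).$$
Then $\Psi(\varnothing)=1$ and $\Psi(a\sqcup y)=\omega(y)\Psi(a)$. Hence $\Psi=\omega$ on closed manifolds.

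Since $a$ is bordant to $b\sqcup(a\cup_\theta\bar b)$ relative to the boundary, we have
$$\Psi(a)=\omega[a\cup_\theta\bar b]\,\Psi(b)\quad\text{for every }\theta:\partial a\to\partial b.\tag{6}$$
Multiplying Lemma 9 by $\omega(x)^{-1}$ and summing over $x$ gives
$$Z(W)=\frac1m\sum_{\rho\ \mathrm{graded}}\Psi(W,\rho)\quad\text{for connected }W.\tag{7}$$
For closed $W$ this is formula (1).

### 4.6 Uniqueness of the pair

This step also follows from [RS], but the direct argument is short and is needed again below. A graded homomorphism killing $R$ extends over the trace of the surgery. So (1) and uniqueness in Lemma 6 give
$$\mu_M(K)=\frac1m\sum_{\rho\ \mathrm{graded},\ \ker\rho=K}\omega[M,\rho].\tag{8}$$

Suppose that (1) also holds for another finite graded group $\hat G'$ and a character $\omega'$. Evaluating on $S^n$ gives $|\hat G'|=2m$. Apply (8) for both pairs to a full representative $(M,\sigma)$ of $x\in\hat\Omega_n(\hat G)$, with $K=\ker\sigma$. This gives
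$$\sum_{\alpha:\hat G\cong\hat G}\omega(\alpha_*x)=\sum_{\alpha:\hat G\cong\hat G'}\omega'(\alpha_*x),$$
where the sums run over grading-preserving isomorphisms. By linear independence of characters, $\omega=\omega'\circ\alpha_*$ for some $\alpha$.

### 4.7 The pair determines the functor

Regard a bordism as a manifold with boundary $Y$, the union of its two ends. A linear combination $v=\sum_rc_rW_r$ with $\partial W_r=Y$ is *negligible* if
$$\sum_rc_rZ(W_r\cup_YW')=0\quad\text{for all }W'\text{ with }\partial W'=Y .$$
This condition depends only on the values of $Z$ on closed manifolds. It holds if $Z(v)=0$.

**Lemma 10.** *If $v$ is negligible, then $Z(v)=0$.*

*Proof.* The case $Y=\varnothing$ is trivial. By Lemma 4 we may assume that each $W_r$ is connected. Let $a$ and $b$ run over the $\hat G$-manifolds $(W_r,\rho)$, indexed by all $r$ and all graded $\rho$, and put $c_a=c_r/m$. By (7),
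$$Z(v)=\sum_ac_a\Psi(a).$$

Formula (1) is the integral of $\omega$ over the groupoid of $\hat G$-structures. For $W_r\cup_YW_s$, this groupoid is the action groupoid of $G\times G$ on the set of triples $(\rho,\rho',\theta)$, where $\theta$ is an isomorphism of the boundary structures. Hence
$$0=\sum_{r,s}c_r\bar c_s\,Z(W_r\cup_YW_s)=\sum_{a,b}c_a\bar c_b\sum_{\theta:\partial a\to\partial b}\omega[a\cup_\theta\bar b].\tag{9}$$

Partition the indices $a$ according to the isomorphism class of $\partial a$. In one class $D$, choose $a_0\in D$ and isomorphisms $\theta_a:\partial a\to\partial a_0$. Put
$$u_a=\omega[a\cup_{\theta_a}\bar a_0],\qquad\chi(\tau)=\omega[a_0\cup_\tau\bar a_0]\quad(\tau\in\operatorname{Aut}\partial a_0).$$
By (3), $\chi$ is a character, and
$$\omega[a\cup_\theta\bar b]=u_a\,\chi(\theta_b\theta\theta_a^{-1})\,\bar u_b .$$
So the contribution of $D$ to (9) is
$$\Big|\sum_{a\in D}c_au_a\Big|^2\sum_\tau\chi(\tau)\ \ge0 .$$
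Every contribution therefore vanishes. For each $D$, either $\sum_{a\in D}c_au_a=0$ or $\chi\ne1$.

On the other hand, (6) gives
$$\sum_{a\in D}c_a\Psi(a)=\Big(\sum_{a\in D}c_au_a\Big)\Psi(a_0),\qquad\Psi(a_0)=\chi(\tau)\Psi(a_0).$$
In both cases $\sum_{a\in D}c_a\Psi(a)=0$. Thus $Z(v)=0$. ∎

We finish with a Tannakian argument, analogous to the one used for unitary theories in [McW]. Let $Z'$ be another unoriented TFT satisfying (1) for the same pair. It has the same values as $Z$ on closed manifolds, so it also satisfies (T). By Lemma 10, $Z$ and $Z'$ have the same kernel on the linearized bordism category, namely the negligible morphisms.

Divide by this kernel, adjoin direct sums, and split idempotents. The result is a rigid symmetric monoidal category $\mathcal C$ with $\operatorname{End}(1)=\mathbb C$. Both $Z$ and $Z'$ induce faithful tensor functors on it, so its morphism spaces are finite-dimensional.

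The trace form on each endomorphism algebra of $\mathcal C$ is nondegenerate, because negligible morphisms are zero. If $f$ lies in the Jacobson radical, then each $gf$ is nilpotent, so $\operatorname{tr}Z(gf)=0$ and hence $f=0$. All endomorphism algebras are therefore semisimple, and $\mathcal C$ is a semisimple abelian category [J, Lemma 2].

Thus $Z$ and $Z'$ are fibre functors on a neutral Tannakian category. By [DM, Theorem 3.2], the tensor isomorphisms between two such functors are represented by a nonempty affine scheme. So there is a tensor isomorphism $Z\otimes\mathcal O\cong Z'\otimes\mathcal O$ over a nonzero commutative $\mathbb C$-algebra $\mathcal O$.

There are countably many closed $(n-1)$-manifolds up to diffeomorphism. The matrix entries of this isomorphism and of its inverse therefore generate a subalgebra $\mathcal O_0$ of countable dimension. Any residue field of $\mathcal O_0$ has countable dimension over $\mathbb C$, so it equals $\mathbb C$. Specializing along a homomorphism $\mathcal O_0\to\mathbb C$ gives $Z\cong Z'$. This proves Theorem B. ∎

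## 5. Proofs of Theorem C and Corollary D

**Proof of Theorem C.** Theorem A gives (c)⇒(b), and (b)⇒(a) is clear.

Let $Z$ be as in (a). Every $G$-bundle on a test manifold $\partial V$ extends over $V$, so $\lambda^\flat$ is trivial on it. Hence $Z$ satisfies (T), and Theorem B provides a pair $(\hat G,\omega)$.

For oriented $M$, the argument for (8) applies to the Dijkgraaf–Witten formula as well as to (1). Hence, for all $K\in\mathcal K(M)$,
$$\sum_{\rho:\pi_1M\to G,\ \ker\rho=K}\lambda^\flat[M,\rho]=\sum_{\rho:\pi_1M\to G,\ \ker\rho=K}\omega\big(j[M,\rho]\big).$$
Every class in $\Omega_n(BG)$ has a connected representative with surjective holonomy. It follows that
$$\sum_{\alpha\in\operatorname{Aut}G}\lambda^\flat\circ\alpha_*=\sum_{\alpha\in\operatorname{Aut}G}\omega\circ j\circ\alpha_* .$$
By linear independence of characters, $\lambda^\flat=\omega\circ j\circ\alpha_*$ for some $\alpha$. After replacing the inclusion $i$ by $i\alpha$, the pair $(\hat G,\omega)$ is a lifting datum. This proves (a)⇒(c).

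By Theorem B, $Z$ is isomorphic to the TFT underlying $\mathcal Z_{\hat G}^\omega$, so it is a lift. The same theorem shows that two lifting data give isomorphic TFTs exactly when they are isomorphic. There are finitely many Real structures up to isomorphism and each $\hat\Omega_n$ is finite, so there are finitely many lifts. ∎

**Proof of Corollary D.**

(1) Suppose a lift exists. Theorem C and Lemma 1 give a twisted class $\hat\lambda$ whose restriction $\lambda'$ satisfies $\lambda'^\flat=\lambda^\flat$. By Lemma 2 and (Y2), $\mathcal Z_G^\lambda\simeq\mathcal Z_G^{\lambda'}$. If $n\le6$ or $G$ is a $2$-group, then $\lambda'=\lambda$ by (F2) or (F1) respectively. The converses follow from Young's theorem.

(2) Let $(\hat G,\omega)$ be a lifting datum. As in Lemma 3, write $\omega=\hat\lambda^\flat\cdot(\chi\circ\partial)$ with $\chi$ a character of $C$. Here $\hat\lambda|_G=\lambda$ by (F2). For $n=4,5$, (F2) also shows that the finite group $C$ embeds in $H_{n-1}(B)$. Extend $\chi$ to a character $\tilde\chi$ of that group. The twisted class $\hat\lambda\cdot(\tilde\chi\circ\partial)$ restricts to $\lambda$ and induces $\omega$. Apply Theorems B and C.

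(3) By Theorem B, the lift given by $(\hat G,\omega)$ underlies one of Young's theories only if $\omega$ is trivial on the kernel of $\hat\Omega_6\to\hat H_6$.

Let $N$ be the generator of $\Omega_5(\mathrm{pt})\cong\mathbb Z/2$, viewed in $\Omega_5(B)$. Then $tN=2N=0$, so $N=\partial x$ for some $x\in\hat\Omega_6$. The homology class of $N$ vanishes, so the homology class of $x$ comes from $H_6(BG)$. By (F2) we may change $x$ by an element of the image of $j$ so that its homology class is zero.

Choose a character $\chi$ of $C$ with $\chi(N)=-1$. Both $\omega$ and $\omega\cdot(\chi\circ\partial)$ are lifting data, and they cannot both be trivial on $x$. ∎

## 6. Examples

**Example 1: independence of orientation does not give a lift.** Let $G=\mathbb Z/p$ with $p$ an odd prime, let $n=2k-1\ge5$, and let $\lambda\ne1$. The group $H_n(BG)\cong\mathbb Z/p$ is generated by a lens space, and multiplication by $a$ on $G$ acts on it by $a^k$.

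An element of $\hat G\setminus G$ acts on $G$ by $s=\pm1$. The homology classes of transfers are $s$-invariant, and they include all classes $x+s_*x$. So $(*)$ holds exactly when $s^k=-1$. By Theorem C, a lift exists if and only if $n\equiv1\pmod4$.

Take $p=17$ and $n=7$. Since $2^4\equiv-1\pmod{17}$, an automorphism of $G$ inverts $\lambda$. Thus $Z_G^\lambda(M)$ does not depend on the orientation of $M$. Nevertheless no unoriented TFT has these values.

**Example 2: new lifts of $\mathbb Z/2$ gauge theory.** Let $n\ge6$ be even, $G=\mathbb Z/2$, $\lambda=1$ and $\hat G=G\times\{\pm1\}$. A $\hat G$-structure is classified by $a\in H^1(M;\mathbb F_2)$. The character
$$\omega[M,a]=(-1)^{\langle w_1w_2^2\,a^{n-5},[M]\rangle}$$
is trivial on oriented manifolds, so it is a lifting datum.

On $\mathbb{CP}^2\times\mathbb{RP}^{n-4}$ it takes the value $1$ for $a=0$ and $-1$ for $a\ne0$. Both structures have zero class in $\hat H_n$, because their classifying maps factor through $\mathbb{RP}^{n-4}$. By Theorem B, this lift is not one of Young's, even after multiplication by a character of the unoriented bordism group.

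**Example 3: $(*)$ is weaker than Young's hypothesis.** We use Thom's classes that vanish on all manifolds [T]; see [STZ] for their role in Dijkgraaf–Witten theory. Let $G=(\mathbb Z/3)^2$, so that
$$H^*(BG;\mathbb F_3)=\Lambda(x_1,x_2)\otimes\mathbb F_3[y_1,y_2],\qquad y_r=\beta x_r .$$
The Milnor operation $Q_1$ is a derivation with $Q_1x_r=y_r^3$ and $Q_1y_r=0$. Let $n=15$, and let $\lambda$ be the image of $u=Q_1(y_1^3y_2x_1x_2)$ under $\mathbb Z/3\subset U(1)$.

On a closed oriented manifold, $Q_1$ into the top degree vanishes. Indeed, $Q_1$ kills the normal Thom class, since $H^*(BSO;\mathbb F_3)$ lies in even degrees, and the top class of the normal Thom spectrum is spherical. Hence $\lambda^\flat=1$ and $(*)$ holds. By Lemma 2 the theory is in fact equivalent to the untwisted one.

Young's hypothesis would give an automorphism of $G$ inverting $\lambda$, and so negating
$$\beta u=y_1^4y_2^2(y_1^2-y_2^2).$$
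By unique factorization such an automorphism is diagonal. But diagonal automorphisms fix $\beta u$. So Young's hypothesis fails for every Real structure.

**Example 4: Theorem C fails for $n=3$.** Write $Z_{N,k}$ for the three-dimensional theory of $\mathbb Z/N$ with class
$$ky^2\in H^4(B(\mathbb Z/N);\mathbb Z)\cong H^3(B(\mathbb Z/N);U(1)),$$
where $y$ is the standard generator of $H^2$. It is the Turaev–Viro theory of a pointed fusion category, so it depends only on the Drinfeld centre [TV].

With the usual sign convention, the centre is the pointed modular category of the following metric group. It has generators $e,f$, relations $Ne=0$ and $Nf=2ke$, and quadratic form
$$q(ae+bf)=ab/N+kb^2/N^2\in\mathbb Q/\mathbb Z .$$
For $(N,k)=(9,1)$ this group is cyclic of order $81$ with $q(f)=1/81$. For $(3,-1)$ it is cyclic of order $9$ with $q(f)=-1/9$. For $(27,9)$ it is the orthogonal sum of these two, with generators $f$ and $2e-3f$. Hence
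$$Z_{27,9}\cong Z_0:=Z_{9,1}\otimes Z_{3,-1}.$$

Now take
$$G=\mathbb Z/27\times\mathbb Z/9\times\mathbb Z/3,\qquad\lambda=9y_1^2-y_2^2+y_3^2 .$$
Then $Z_G^\lambda$ is the tensor product of $Z_0$ with its orientation reversal. It has a lift, obtained by applying $Z_0$ to orientation double covers.

Suppose that some Real structure satisfied $(*)$. An element of $\hat G\setminus G$ acts on $G$ by an automorphism $s$ with $s^2=1$. Since $ti_*=1+s_*$ and $\Omega_3=H_3$, the automorphism $s$ negates $\lambda$.

As $|G|$ is odd, $G$ is a direct sum of cyclic groups on each of which $s=\pm1$. On such a summand $s$ acts trivially on $H^4$, so $\lambda$ restricts to zero there.

One of these summands has order $9$. Write its generator as $g=(3a,b,c)$. Then $3\nmid b$, since otherwise $3g\in9G$, which is impossible for a direct summand of order $9$. The classes $y_1,y_2,y_3$ restrict to $ay,\ by,\ 3cy$. So $\lambda$ restricts to $-b^2y^2\ne0$, a contradiction. Thus (a) holds and (c) fails.
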